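\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Fm}{\mathfrak{F}_\mu}
\newcommand{\norm}[1]{\Vert #1\Vert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ran}{ran}

\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
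\newtheorem{rmk}[thm]{Remark}

\title{The BCS Ground State for $d$--Wave Pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider three--dimensional BCS theory with a radial interaction that favors angular momentum two. At weak coupling and any fixed fraction of the critical temperature, we prove that the minimizer is unique up to a rotation and a phase. It has a universal shape, a single twofold axis and exactly four point nodes. This solves the minimization problem of Anderson and Morel (1961) and proves a numerical prediction of Herbut, Boettcher and Mandal (2019).
\end{abstract}

\section{Introduction and Main Results}
In the theory of Bardeen, Cooper and Schrieffer (BCS) \cite{bcs} (see \cite{hs16} for a mathematical survey), a homogeneous superconductor at temperature $T\ge0$ and chemical potential $\mu>0$ is described by a solution of the gap equation
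\begin{equation}\label{eq:gap}
\Delta(p)=-\frac{\lambda}{(2\pi)^{3/2}}\int_{\R^3}\hat V(p-q)\frac{\Delta(q)}{K_T(E_\Delta(q))}\ud q\,.
\end{equation}
Here $\lambda V$ is the interaction, $E_\Delta(p)=\sqrt{(p^2-\mu)^2+|\Delta(p)|^2}$ is the quasiparticle energy, and $K_T(E)=E/\tanh(E/2T)$ with $K_0(E)=|E|$. The physical solution is the one of lowest free energy. If $\hat V\le0$, positivity singles it out. If the interaction favors pairs of angular momentum $\ell\neq0$, then $2\ell+1$ spherical harmonics become unstable at the same critical temperature $T_c$, and a non--convex problem decides which combination of them occurs.

In this paper we solve this problem for $\ell=2$, the first case in which it arises for spin singlet pairs. We show that, at weak coupling and up to a rotation and a phase,
\begin{equation}\label{eq:intro}
\frac{\Delta(\sqrt\mu\,x)}{T_c}\approx \frac{a}{\sqrt3}\,(x_1^2+x_2^2-2x_3^2)+b\,(x_1^2-x_2^2)+2\I c\,x_1x_2\,,\qquad x\in\Sph^2,
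\end{equation}
where $a,b,c$ are positive and depend on $T/T_c$ only.

The question goes back to Anderson and Morel \cite{am}. At $T=0$ it amounts to finding the complex spherical harmonic of degree two with the largest entropy. They proposed the so--called cyclic state, given by $a=c$ and $b=0$, which has tetrahedral symmetry and eight nodes. Near $T_c$ the quartic Ginzburg--Landau energy, minimized by Mermin \cite{mermin}, is degenerate for the BCS values of its coefficients and does not select a state. The sixth order term favors a state of the form \eqref{eq:intro} with $b\ne0$, see \cite{bh,hbm}. For $T=0$, Herbut, Boettcher and Mandal \cite{hbm} optimized numerically within each class of states with a residual symmetry, and tested the outcome by random sampling. They again found a state of this form, slightly better than the cyclic one, and argued that it persists at all $T<T_c$. To our knowledge, neither its global minimality nor its uniqueness has been proved at any temperature.

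On the mathematical side, $T_c$ is known at weak coupling for every $\ell$ \cite{fhns,hs08}. For $\hat V\le0$ the gap is universal at weak coupling \cite{hs08,lt,hl23}, at low density \cite{lauritsen} and at high density \cite{hl22}. Minimizers with non--zero angular momentum have been identified in two dimensions, where $|\Delta|$ is still radial \cite{dghl,hl23}. For $\ell=2$ in three dimensions, Frank and Lemm \cite{fl} derived the quartic Ginzburg--Landau energy and described its degenerate set of minimizers. A universal behavior depending on $\ell$ was anticipated in \cite{hl23}.

Our main observation is that the limiting free energy depends only on the characteristic polynomial of a pencil of $3\times3$ matrices. It is strictly \emph{concave} in the determinant, which forces a twofold axis. Among the states with such an axis it is, on the relevant range and in suitable variables, strictly \emph{convex}, which gives uniqueness. No numerical computation is used. The proofs are in Section~\ref{sec:proofs}.

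\subsection{Preliminaries}
We use the translation--invariant BCS functional \cite{hhss,hs16}
\[
\cF(\Gamma)=\int_{\R^3}\big[(p^2-\mu)\gamma(p)+T\tr\Gamma(p)\log\Gamma(p)\big]\ud p+\lambda\int_{\R^3}V|\alpha|^2\,,\qquad
\Gamma=\begin{pmatrix}\gamma&\hat\alpha\\ \overline{\hat\alpha}&1-\gamma\end{pmatrix},
\]
where $0\le\Gamma\le1$, $(1+p^2)\gamma\in L^1(\R^3)$, $\alpha\in H^1(\R^3)$, and the hat denotes the unitary Fourier transform. As is appropriate for singlet pairs, all function spaces over $\R^3$ and $\Sph^2$ consist of even functions. For $V\in L^{3/2}(\R^3)$ a minimizer exists \cite{hhss}. With its \emph{gap function} $\Delta=-2\lambda\widehat{V\alpha}$, it satisfies
\begin{equation}\label{eq:EL}
\hat\alpha=\frac{\Delta}{2K_T(E_\Delta)}\,,\qquad \gamma=\frac12-\frac{p^2-\mu}{2K_T(E_\Delta)}\,.
\end{equation}
Thus $\Delta$ solves \eqref{eq:gap} and determines the minimizer. The critical temperature $T_c$ is the smallest $T$ with $K_T(p^2-\mu)+\lambda V\ge0$. If $T_c>0$, this operator has the eigenvalue zero at $T=T_c$. For radial $V$ the functional is invariant under the group $\mathbb G=U(1)\times SO(3)$ of phases and rotations.

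Let $(\Fm\psi)(x)=\hat\psi(\sqrt\mu\,x)$ for $x\in\Sph^2$. For radial $V\in L^1(\R^3)$ the operator $\mathcal V_\mu=\Fm V\Fm^*$ on $L^2(\Sph^2)$ multiplies the spherical harmonics of degree $\ell$ by
\[
e_\ell=\frac1{2\pi^2}\int_{\R^3}V(y)\,j_\ell(\sqrt\mu|y|)^2\ud y\,,
\]
with $j_\ell$ the spherical Bessel function \cite{fhns}.

We write $\langle\,\cdot\,\rangle$ for the average over $\Sph^2$, and $\cH\cong\C^5$ for the space of complex spherical harmonics of degree two. It contains
\[
Z_0=\tfrac1{\sqrt3}(x_1^2+x_2^2-2x_3^2)\,,\qquad Z_1=x_1^2-x_2^2\,,\qquad Z_2=2x_1x_2\,.
\]
For $\tau=T/T_c\in[0,1)$ the limiting free energy of $f\in\cH$ is $\cE_\tau(f)=\langle\Phi_\tau(|f|^2)\rangle$, where
\begin{equation}\label{eq:Phi}
\Phi_\tau(0)=0\,,\qquad\Phi_\tau'(s)=\int_0^\infty\left(\frac1{K_1(\eps)}-\frac1{K_\tau(\sqrt{\eps^2+s})}\right)\ud\eps\,.
\end{equation}
The function $\Phi_\tau(s)$ is continuous in $(\tau,s)$, strictly convex in $s$, and negative for small $s>0$. Moreover,
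\begin{equation}\label{eq:Phi0}
\Phi_\tau(s)\ge\Phi_0(s)=\frac s2\left(\log\frac{s}{\pi^2\E^{-2\gamma_{\rm E}}}-1\right),
\end{equation}
with $\gamma_{\rm E}$ the Euler--Mascheroni constant. In particular, $\cE_\tau$ attains its minimum.

\subsection{Results}
Our first result solves the limiting problem.

\begin{thm}\label{thm:sphere}
For every $\tau\in[0,1)$ there are unique numbers $a,b,c>0$ with
\begin{equation}\label{eq:abc}
\tfrac53a^2<b^2<3a^2\,,\qquad c^2\le a^2+b^2\,,
\end{equation}
such that the set of minimizers of $\cE_\tau$ on $\cH$ is the $\mathbb G$--orbit of
\[
f_\tau=aZ_0+bZ_1+\I cZ_2\,.
\]
These numbers depend continuously on $\tau$.
\end{thm}

\noindent
In particular, the cyclic state is never a minimizer. The proof shows that $(a^2,b^2,c^2)$ solves a convex minimization problem, and that $f_\tau$ is a superposition of two zonal harmonics with different axes. We transfer the result to the BCS functional for the following interactions.

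\begin{defi}[Admissible potentials]
A real radial $V\in L^{3/2}(\R^3)$ with $(1+|\cdot|^2)V\in L^1(\R^3)$ is \emph{admissible} if $e_2<0$ and $e_2<e_\ell$ for all even $\ell\ne2$.
\end{defi}

\noindent
No sign is imposed on $V$ or $\hat V$. An example is an attractive potential supported in a thin shell around $|y|=\pi/\sqrt\mu$, since $j_0(\pi)=0$, $j_2(\pi)^2=9/\pi^4>1/14$ and $\sum_\ell(2\ell+1)j_\ell^2=1$. Shell potentials were used for this purpose in \cite{fl}.

\begin{thm}\label{thm:bcs}
Let $V$ be admissible and $0\le\tau_0<1$. There is $\lambda_0>0$ such that the following holds for $0<\lambda<\lambda_0$ and $T=\tau T_c$ with $0\le\tau\le\tau_0$.
\begin{itemize}
\item[(a)] The minimizer of $\cF$ is unique up to $\mathbb G$.
\item[(b)] Its gap function can be chosen such that $\Delta(p)=\Delta(p_1,p_2,-p_3)=\overline{\Delta(p_1,-p_2,p_3)}$ and, uniformly in $\tau\le\tau_0$,
\[
\lim_{\lambda\to0}\big\Vert T_c^{-1}\Delta(\sqrt\mu\,\cdot\,)-f_\tau\big\Vert_{C^1(\Sph^2)}=0\,.
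\]
\item[(c)] The half turn about the third axis is the only non--trivial rotation that preserves this $\Delta$ up to a phase. Time reversal is broken, that is, $\overline\Delta$ is not a multiple of $\Delta$. The energy $E_\Delta$ vanishes at exactly four points.
\end{itemize}
\end{thm}

\noindent
For $\tau=0$, write $f=rY$ with $\langle|Y|^2\rangle=1$ and let $X(Y)=-\langle|Y|^2\log|Y|^2\rangle$. By \eqref{eq:Phi0} the optimal $r$ is $\pi\E^{-\gamma_{\rm E}+X(Y)/2}$, and then $\cE_0(f)=-r^2/2$. This gives the $d$--wave counterpart of the universal ratio $\pi\E^{-\gamma_{\rm E}}$.

\begin{cor}
Up to $\mathbb G$, the entropy $X$ has a unique maximizer among the normalized elements of $\cH$, and this is a multiple of $f_0$. If $X_*$ denotes the maximum, then for admissible $V$ and $T=0$,
\[
\lim_{\lambda\to0}\frac{\langle|\Delta(\sqrt\mu\,\cdot\,)|^2\rangle^{1/2}}{T_c}=\pi\,\E^{-\gamma_{\rm E}+X_*/2}\,.
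\]
\end{cor}

\begin{rmk}
The numerical values in \cite{hbm} correspond to $a:b:c\approx0.433:0.587:0.684$ at $\tau=0$, in agreement with \eqref{eq:abc}, and to $X_*\approx-0.2062$. The last limit is then about $1.591$. We do not claim that $\lambda_0$ in Theorem~\ref{thm:bcs} is uniform as $\tau_0\to1$.
\end{rmk}

\section{Proofs}\label{sec:proofs}
Every $f\in\cH$ has the form $f(x)=x\cdot Mx$ with $M$ complex, symmetric and traceless. For $\xi\in\R^2$ put
\[
A_\xi=\xi_1\re M+\xi_2\im M\,,\qquad \rho(\xi)=\tfrac12\tr A_\xi^2\,,\qquad d(\xi)=\tfrac{3\sqrt3}2\det A_\xi\,.
\]
We call the quadratic form $\rho$ and the cubic form $d$ the \emph{invariants} of $f$. Rotations of $f$ do not change them, and a phase acts as a rotation of $\xi$. Since $A_\xi$ has real eigenvalues, $d^2\le\rho^3$. Let $\xi_\theta=(\cos\theta,\sin\theta)$ and, for numbers $r\ge0$ and $s\in\R$,
\[
h(r,s)=\re\big(1+r+\tfrac{2\I}{3\sqrt3}\,s\big)^{-1/2}.
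\]

\begin{lem}\label{lem:rep}
Let $\tau\in[0,1)$. There are $c_\tau\in\R$ and a non--increasing function $W$ on $(0,\infty)$, with $0\le W(t)\le C/t$ and $W(0+)=\infty$, such that
\begin{align*}
\cE_\tau(f)&=\cJ(\rho,d):=\frac1\pi\int_0^\pi H\big(\rho(\xi_\theta),d(\xi_\theta)\big)\ud\theta\,,\\
H(r,s)&=c_\tau r+\int_0^\infty W(t)\Big[h(t^2r,t^3s)-1+\tfrac12t^2r\,\mathbf 1_{t<1}\Big]\frac{\ud t}{t^2}\,.
\end{align*}
\end{lem}

\noindent
The proof is in Section~\ref{sec:aux}. Recovering the distribution of $x\cdot Mx$ from its one--dimensional projections is a device from the theory of numerical shadows \cite{gs,dunkl}.

For a linear form $u$ with $u^2\le4\rho$ let
\[
d_u=\tfrac32u\rho-\tfrac12u^3\,,\qquad \kappa^2=\sup u^2/\rho\in[0,4]\,.
\]
Every such pair $(\rho,d_u)$ occurs. Indeed, writing $\rho=\frac14u^2+l_1^2+l_2^2$ with linear forms $l_1,l_2$, it is the pair of invariants of the harmonic given by
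\begin{equation}\label{eq:block}
x\cdot A_\xi x=\tfrac12u(\xi)Z_0+l_1(\xi)Z_1+l_2(\xi)Z_2\,.
\end{equation}
In particular, on the set $\mathcal S=\{aZ_0+bZ_1+\I cZ_2: 0\le a\le b,\ c\ge0\}$ we have
\begin{equation}\label{eq:S}
\rho=(a^2+b^2)\xi_1^2+c^2\xi_2^2\,,\qquad u=2a\xi_1\,,\qquad\kappa^2=\frac{4a^2}{a^2+b^2}\le2\,.
\end{equation}
Finally, let $\mathcal C$ be the convex cone of pairs $(\rho,\sigma)$ of a quadratic form and a number $\sigma\ge0$ with $\sigma\xi_1^2\le\frac94\rho$. To such a pair we associate $u=\sqrt\sigma\,\xi_1$.

\begin{lem}\label{lem:main}
Let $\tau\in[0,1)$.
\begin{itemize}
\item[(i)] For every minimizer of $\cE_\tau$ on $\cH$, the form $\rho$ is positive definite and $d=d_u$ for some $u$ with $\kappa^2<9/4$.
\item[(ii)] The restriction of $\cE_\tau$ to $\mathcal S$ has a minimizer with $a,b,c>0$ that satisfies \eqref{eq:abc}.
\item[(iii)] There is a convex function $\tilde\cJ$ on $\mathcal C$, invariant under $\xi_2\mapsto-\xi_2$, such that $\tilde\cJ(\rho,\sigma)\le\cJ(\rho,d_u)$, with equality if $\kappa^2\le3/2$. It is strongly convex near every point at which $\rho$ is positive definite.
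\end{itemize}
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
Let $f_\tau$ be the function from (ii) and $(\rho_*,\sigma_*)\in\mathcal C$ the corresponding pair. By \eqref{eq:abc} it has $1<\kappa^2<3/2$. Hence it is a local minimizer of $\tilde\cJ$ among the pairs with diagonal $\rho$. By convexity and reflection symmetry it minimizes $\tilde\cJ$ on $\mathcal C$, and by strong convexity no other pair does.

Now let $f$ minimize $\cE_\tau$ on $\cH$. By (i), after a change of phase its invariants come from a pair $(\rho,\sigma)\in\mathcal C$. Then
\[
\cE_\tau(f)\ge\tilde\cJ(\rho,\sigma)\ge\tilde\cJ(\rho_*,\sigma_*)=\cE_\tau(f_\tau)\,,
\]
so $f_\tau$ is a minimizer and $(\rho,\sigma)=(\rho_*,\sigma_*)$. Since $\kappa>1$, the line $\{u=1\}$ meets the ellipse $\{\rho=1\}$ in two linearly independent points $\xi^1,\xi^2$. There $\rho=d=1$, which means that
\begin{equation}\label{eq:zonal}
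A_{\xi^j}=\sqrt3\,\big(n_jn_j^{\mathsf T}-\tfrac13\big)\,,\qquad j=1,2,
\end{equation}
for unit vectors $n_j$. The number $\tr A_{\xi^1}A_{\xi^2}=3(n_1\cdot n_2)^2-1$ is determined by $\rho$. Hence $f$ is a rotation of $f_\tau$.

By \eqref{eq:S}, the same comparison shows that $f_\tau$ is the only minimizer in $\mathcal S$. This gives the uniqueness of $a,b,c$. Together with \eqref{eq:Phi0} and compactness, it also gives their continuity.
\end{proof}

Let $\mathsf P$ be the orthogonal projection from $L^2(\Sph^2)$ onto $\cH$. We call a minimizer of $\cF$ at $T=\tau T_c$ \emph{aligned} if $T_c^{-1}\mathsf P\Delta(\sqrt\mu\,\cdot\,)$ is a point of its own $\mathbb G$--orbit that is nearest to $f_\tau$ in $L^2(\Sph^2)$. Every orbit of minimizers contains an aligned one.

\begin{lem}\label{lem:weak}
Let $V$ be admissible, $\lambda_j\to0$ and $\tau_j\to\tau\in[0,1)$.
\begin{itemize}
\item[(i)] Aligned minimizers satisfy $T_c^{-1}\Delta_j(\sqrt\mu\,\cdot\,)\to f_\tau$ in $C^1(\Sph^2)$.
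\item[(ii)] For large $j$ there is only one aligned minimizer.
\end{itemize}
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:bcs}]
Part (a) and the limit in (b) follow from Lemma~\ref{lem:weak} and the compactness of $[0,\tau_0]$. The two operations in (b) preserve $\cF$, fix $f_\tau$ and map orbits to orbits. They therefore fix the unique aligned minimizer.

For (c), consider $f=aZ_0+bZ_1+\I cZ_2$ with $a,c>0$ and $\sqrt3b>a$. Its imaginary part vanishes only if $x_1x_2=0$, and its real part is negative on $\{x_1=0\}$. So its zeros are the four points with
\begin{equation}\label{eq:nodes}
x_2=0\,,\qquad(a+\sqrt3b)x_1^2=2ax_3^2\,,
\end{equation}
and the differential of $f:\Sph^2\to\C$ is invertible there. The convergence in $C^1$ now gives the number of zeros of $E_\Delta$. The points \eqref{eq:nodes} lie on two lines that are not orthogonal, so a rotation preserving $|f|$ is the identity or a half turn about a coordinate axis. The half turns about the first two axes map $f$ to $\overline f$, which is not a multiple of $f$. By (b), all this applies to $f=T_c^{-1}\mathsf P\Delta(\sqrt\mu\,\cdot\,)$. Finally, $\Delta$ is even, and hence invariant under the remaining half turn by (b).
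\end{proof}

\noindent
It remains to prove Lemmas~\ref{lem:rep}, \ref{lem:main} and \ref{lem:weak}.

\subsection{Proof of Lemma \ref{lem:main}}
We need two auxiliary results, which are proved in Section~\ref{sec:aux}. For $r>0$ and $0\le\delta\le1$ set
\[
G(r,\delta)=r\big[H(r,0)-H(r,r^{3/2}\delta)\big]\,,\qquad m(r,\delta)=\partial_\delta G(r,\delta)\,.
\]

\begin{lem}\label{lem:mono}
The function $m$ vanishes at $\delta=0$, is strictly increasing in $\delta$, and is non--decreasing in $r$.
\end{lem}

\noindent
For positive definite $\rho$, let $\mathcal K_\rho$ be the compact convex set of real cubic forms $d$ with $d^2\le\rho^3$. Since $H$ is even in its second argument, Lemma~\ref{lem:mono} shows that $\cJ(\rho,\cdot\,)$ is strictly concave on $\mathcal K_\rho$. The extreme points of this set are known \cite{grecu,hi}, and we include a short proof of what we use.

\begin{lem}\label{lem:ext}
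Every extreme point of $\mathcal K_\rho$ has the form $d_u$ with $1\le\kappa\le2$.
\end{lem}

\noindent
We next rewrite $\cJ(\rho,d_u)$. Let $\rho=\rho_1\xi_1^2+\rho_2\xi_2^2$ with $\rho_1,\rho_2>0$, and put
\[
\Theta(v)=\tfrac32v-\tfrac12v^3\,,\qquad r(\phi)=\big(\rho_1^{-1}\cos^2\phi+\rho_2^{-1}\sin^2\phi\big)^{-1}.
\]
Substitute $\xi_\theta=\sqrt{r(\phi)}\,(\rho_1^{-1/2}\cos\phi,\rho_2^{-1/2}\sin\phi)$. Then $\rho=r$, $\mathrm d\theta=r\ud\phi/\sqrt{\rho_1\rho_2}$ and $u=\sqrt r\,\kappa\cos(\phi-\phi_0)$ for some $\phi_0$. Therefore
\begin{equation}\label{eq:conf}
\cJ(\rho,d_u)=\cJ(\rho,0)-\frac1{\pi\sqrt{\rho_1\rho_2}}\int_{-\pi/2}^{\pi/2}G\big(r(\phi),|\Theta(\kappa\cos(\phi-\phi_0))|\big)\ud\phi\,.
\end{equation}
If $\rho_1\ge\rho_2$, the even function $r$ is non--increasing on $[0,\pi/2]$. For $0<\delta<1$, the equation $|\Theta(v)|=\delta$ has three solutions $0<v_1<1<v_2<\sqrt3<v_3<2$ in $[0,2]$. They satisfy
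\begin{equation}\label{eq:roots}
v_1^2+v_1v_2+v_2^2=3\,,\qquad(1-v_1)^2(2+v_1)=(v_2-1)^2(2+v_2)\,.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:main}\,(i)]
\emph{Step 1: A harmonic $f$ with degenerate $\rho$ has larger energy than some element of $\mathcal S$.} For $f=0$ this holds because $\Phi_\tau$ is negative near $0$. Otherwise, after a change of phase, $\rho=4s^2\xi_1^2$ with $s>0$. By \eqref{eq:block}, the real harmonics $Y_\pm=s(Z_0+\sqrt2Z_1\pm Z_2)$ have the same $\rho$ and satisfy $d^2=\rho^3$. So $\cE_\tau(f)\ge\cE_\tau(Y_\pm)$ by Lemma~\ref{lem:mono}. The function $g=s(Z_0+\sqrt2Z_1+\I Z_2)\in\mathcal S$ has $|g|^2=\frac12(Y_+^2+Y_-^2)$, and strict convexity of $\Phi_\tau$ gives $\cE_\tau(g)<\cE_\tau(Y_\pm)$. (This is the usual argument for the breaking of time reversal, cf.~\cite{cheng}.)

\emph{Step 2: Concavity.} For positive definite $\rho$, the minimum of $\cJ(\rho,\cdot\,)$ on $\mathcal K_\rho$ is attained only at extreme points. By Lemma~\ref{lem:ext} and \eqref{eq:block}, these are invariants of harmonics. Hence
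\begin{equation}\label{eq:relax}
\cJ(\rho,d)\ge\min_\cH\cE_\tau\qquad\text{for all }d\in\mathcal K_\rho\,,
\end{equation}
and a minimizer of $\cE_\tau$ has $d=d_u$. It remains to exclude $3/2\le\kappa\le2$.

\emph{Step 3: Level sets.} Let $L_\kappa(\delta)$ be the measure of $\{\phi\in[0,\pi/2]:|\Theta(\kappa\cos\phi)|>\delta\}$, so that $L_1=\arccos v_1$. We claim that, for $1<\kappa\le2$, the difference $L_\kappa(\delta)-L_1(\delta)$ has the sign of $\kappa_\delta-\kappa$, where $\kappa_\delta$ decreases continuously from $\sqrt3$ to $1$ as $\delta$ runs through $(0,1)$.

The angle $\vartheta=\arccos(v_1/\kappa)-\arccos(v_2/\kappa)=\int_{v_1}^{v_2}(\kappa^2-v^2)^{-1/2}\ud v$ decreases strictly in $\kappa\in[v_2,\infty)$, from a value above $L_1$ to $0$. Define $\kappa_\delta>v_2$ by $\vartheta=L_1$. The identity $\kappa^2\sin^2\vartheta=v_1^2+v_2^2-2v_1v_2\cos\vartheta$ and \eqref{eq:roots} give
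\[
\kappa_\delta^2=v_2^2+\frac{v_1^2(v_2-1)^2}{1-v_1^2}=v_2^2+\frac{Q(v_1)}{2+v_2}\,,\qquad Q(v)=v^2(1-v)\frac{2+v}{1+v}\,.
\]
We have $-1\le\mathrm dv_2/\mathrm dv_1\le-\frac12$, and $0\le Q\le\frac8{27}$, $Q'\le\frac23$ on $[0,1]$. Thus $\mathrm d\kappa_\delta^2/\mathrm dv_1\le-1+\frac29+\frac8{243}<0$, and $\kappa_\delta$ behaves as claimed. There are now three cases. If $\kappa\le v_2$, then $L_\kappa=\arccos(v_1/\kappa)>L_1$. If $v_2<\kappa\le v_3$, then $L_\kappa=\vartheta$. If $\kappa>v_3$, then
\[
L_\kappa=\frac\pi2-\int_{[0,v_1]\cup[v_2,v_3]}\frac{\ud v}{\sqrt{\kappa^2-v^2}}\le L_2=\arccos\delta<L_1\,,
\]
because $\Theta(2\cos\phi)=-\cos3\phi$ and $\delta>v_1$. This proves the claim.

\emph{Step 4: Comparison.} We may assume $\rho_1\ge\rho_2$. By the layer cake formula, the integral in \eqref{eq:conf} is at most
\[
I_\kappa=2\int_0^1\int_0^{L_\kappa(\delta)}m(r(\phi),\delta)\ud\phi\ud\delta\,,
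\]
with equality for $\kappa=1$, $\phi_0=0$. So it suffices to show that $I_\kappa<I_1$ for $\kappa\ge3/2$. For $\kappa\ge\sqrt3$ this is clear, since $L_\kappa<L_1$. For $3/2\le\kappa<\sqrt3$ choose $\delta_0$ with $\kappa_{\delta_0}=\kappa$, and let $m_0=m(r(L_1(\delta_0)),\delta_0)>0$. Consider the region between the graphs of $L_\kappa$ and $L_1$. By Step 3 and Lemma~\ref{lem:mono}, we have $L_\kappa<L_1$ and $m\ge m_0$ on its part with $\delta>\delta_0$. The reverse inequalities hold on its part with $\delta<\delta_0$. Since $\int_0^1L_\kappa\ud\delta=\int_0^{\pi/2}\Theta(\kappa\cos\phi)\ud\phi=\frac32\kappa-\frac13\kappa^3$, we get
\[
I_1-I_\kappa\ge2m_0\int_0^1(L_1-L_\kappa)\ud\delta\ge2m_0\Big(\frac76-\frac98\Big)>0\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:main}\,(ii)]
A minimizer on the closed set $\mathcal S$ exists, and it has $\rho_1,\rho_2>0$ by Step 1 above. We use \eqref{eq:conf} with $\phi_0=0$, and regard $\rho_1$, $\rho_2$ and $\kappa\in[0,\sqrt2]$ as the variables.

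For $0\le\phi\le\pi/4$ put $v=\kappa\cos\phi$ and $w=\kappa\sin\phi$. Then
\[
\Theta(v)-\Theta(w)=\tfrac12(v-w)(3-v^2-vw-w^2)\ge0\,.
\]
Exchanging $\rho_1$ and $\rho_2$ exchanges $r(\phi)$ and $r(\pi/2-\phi)$. Since $m$ is non--decreasing in $r$, this exchange does not raise the energy if $\rho_1<\rho_2$. We may therefore assume $\rho_1\ge\rho_2$, which is the second condition in \eqref{eq:abc}.

The first condition means $1<\kappa^2<3/2$. The $\kappa$--derivative of the integral in \eqref{eq:conf} is
\[
3\int_0^{\pi/2}m\big(r(\phi),\Theta(\kappa\cos\phi)\big)(1-\kappa^2\cos^2\phi)\cos\phi\ud\phi\,.
\]
It is positive for $0<\kappa\le1$. We show that it is negative for $3/2\le\kappa^2\le2$. Let $\kappa\cos\phi_1=1$. Replacing $r(\phi)$ by $r(\phi_1)$ does not decrease the integrand, on either side of $\phi_1$. With $s=\sin\phi$ and $s_1^2=1-\kappa^{-2}\ge\frac13$, the derivative is thus at most
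\[
3\kappa^2\int_0^1m\big(r(\phi_1),\Theta(\kappa\sqrt{1-s^2})\big)(s^2-s_1^2)\ud s\,.
\]
As $m$ increases from $0$ in its second argument, it suffices to show that $s^2-s_1^2$ has a negative integral over each set $\{\Theta>\delta\}$. This set is an interval whose endpoints satisfy $s_-^2=(1-v_2^2/\kappa^2)_+$ and $s_+^2=1-v_1^2/\kappa^2$. So we need $s_-^2+s_-s_++s_+^2<3s_1^2$. If $s_-=0$, this follows from $s_+<1$. Otherwise
\[
s_-^2+s_-s_++s_+^2<\frac32(s_-^2+s_+^2)=3-\frac{3(v_1^2+v_2^2)}{2\kappa^2}\le3s_1^2\,,
\]
because $v_1^2+v_2^2\ge2$ by \eqref{eq:roots}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:main}\,(iii)]
We have $d_u^2=\rho^3z(u^2/\rho)$ with $z(y)=\frac14y(3-y)^2$. On $[0,\frac94]$ define the $C^1$ function
\[
\tilde z(y)=z(y)+\tfrac14\big(y-\tfrac32\big)_+^2\big(\tfrac94-y\big)\ge z(y)\,.
\]
Then
\begin{equation}\label{eq:z}
0\le\tilde z\le1\,,\qquad\tilde z''\le-\tfrac38\,,\qquad(\tilde z')^2\le2|\tilde z''|\,.
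\end{equation}
Indeed, on $[0,\frac32]$ we have $\tilde z'=\frac34(1-y)(3-y)$ and $2|\tilde z''|=3(2-y)$. Here $(\tilde z')^2\le\frac{81}{16}(1-y)$ for $y\le1$, and $|\tilde z'|\le\frac9{16}$ for $y\ge1$. On $[\frac32,\frac94]$ we have $\tilde z''=-\frac38$ and $-\frac{27}{32}\le\tilde z'<0$.

The function
\[
\eta(\zeta)=\re(1+\I\sqrt\zeta)^{-1/2}=\frac1\pi\int_0^\infty\frac{1+t}{(1+t)^2+\zeta}\,\frac{\ud t}{\sqrt t}\,,\qquad\zeta\ge0,
\]
is decreasing and log--convex, being a superposition of such functions. Hence $0<-\eta'/\eta\le-\eta'(0)=\frac38$. For $0\le s\le\frac94r$ let
\[
\tilde h(r,s)=(1+r)^{-1/2}\eta(\zeta)\,,\qquad\zeta=\frac4{27}\,\frac{r^3}{(1+r)^2}\,\tilde z(y)\,,\qquad y=\frac sr\,,
\]
with $\tilde h(0,0)=1$. Then $\tilde h(\rho,u^2)\le h(\rho,d_u)$, with equality where $u^2\le\frac32\rho$.

We differentiate along a straight line in the $(r,s)$--plane, so that $\ddot y=-2\dot y\dot r/r$. With $w=\dot r/(r(1+r))$, a direct computation and \eqref{eq:z} give
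\[
\ddot\zeta=\frac4{27}\frac{r^3}{(1+r)^2}\Big[6\tilde zw^2+4\tilde z'w\dot y+\tilde z''\dot y^2\Big]\le\frac4{27}\frac{r^3}{(1+r)^2}\,14w^2\le\frac{14}{27}\frac{\dot r^2}{(1+r)^2}\,.
\]
The second derivative of $\log\tilde h$ is therefore at least
\[
\frac{\dot r^2}{2(1+r)^2}+\frac{\eta'}{\eta}\,\ddot\zeta\ge\Big(\frac12-\frac38\cdot\frac{14}{27}\Big)\frac{\dot r^2}{(1+r)^2}\,.
\]
This is positive if $\dot r\ne0$. If $\dot r=0$, then $\ddot\zeta<0$ and the left side is again positive. So for $r>0$ the $C^1$ function $\tilde h$ has a continuous, positive definite Hessian on each of the sectors $y\le\frac32$ and $y\ge\frac32$. It is thus convex, and locally strongly convex for $r>0$.

Define $\tilde\cJ$ by replacing $h(t^2\rho,t^3d)$ with $\tilde h(t^2\rho,t^2\sigma\xi_1^2)$ in Lemma~\ref{lem:rep}. Both arguments are linear in $(\rho,\sigma)$, all other terms are affine, and $W$ is non--negative and positive near $0$. The assertions follow.
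\end{proof}

\subsection{Proof of Lemma \ref{lem:weak}}
We split off the singular part of the Birman--Schwinger operator, as in \cite{fhns,hs08}. We also control $\Delta$ by its Lipschitz constant and its values on the Fermi sphere, as in \cite{hs08,hl22}. The index $j$ is mostly suppressed.

Let $K_c=K_{T_c}(p^2-\mu)$ and $\cL=K_c+\lambda V\ge0$. With $V^{1/2}=\operatorname{sgn}(V)|V|^{1/2}$, put
\[
B_\lambda=\lambda V^{1/2}K_c^{-1}|V|^{1/2}\,,\qquad\mathsf R=\Fm|V|^{1/2}\,,\qquad\mathsf S=V^{1/2}\Fm^*\,,
\]
so that $\mathsf{RS}=\mathcal V_\mu$. It is shown in \cite{fhns} (see also \cite{hs08}) that, for $V\in L^1\cap L^{3/2}$, the operator $V^{1/2}K_T(p^2-\mu)^{-1}|V|^{1/2}-\sqrt\mu\log(\mu/T)\,\mathsf{SR}$ stays bounded as $T\to0$, and that consequently $T_c>0$ and $\lambda\sqrt\mu\log(\mu/T_c)\to1/|\inf\operatorname{spec}\mathcal V_\mu|$. These arguments apply unchanged on even functions, where the infimum is $e_2$. Hence $B_\lambda\to|e_2|^{-1}\mathsf{SR}$ in norm.

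The limit has the isolated eigenvalue $-1$, with Riesz projection $\Pi_0=e_2^{-1}\mathsf{SPR}$ of rank five. The corresponding Riesz projections $\Pi_\lambda$ of $B_\lambda$ converge to $\Pi_0$ and commute with rotations. So $\ran\Pi_\lambda$ is irreducible, and $B_\lambda$ acts on it as a scalar. Since $-1$ is an eigenvalue of $B_\lambda$, we obtain for small $\lambda$
\begin{equation}\label{eq:riesz}
\Pi_\lambda(1+B_\lambda)=(1+B_\lambda)\Pi_\lambda=0\,,\qquad\norm{(1-\Pi_\lambda)\psi}\le C\norm{(1+B_\lambda)\psi}\,.
\end{equation}

For $\psi\in L^2(\R^3)$ let $F_\psi$ be the Fourier transform of $|V|^{1/2}\psi$. Then $F_\psi(\sqrt\mu\,\cdot\,)=\mathsf R\psi$. The Cauchy--Schwarz and Sobolev inequalities give
\begin{equation}\label{eq:F}
\norm{F_\psi}_\infty+\norm{\nabla F_\psi}_\infty+\norm{(1+|p|)^{-1}F_\psi}_2\le C\norm\psi\,.
\end{equation}
A minimizer has $\Delta=T_cF_\psi$ with $\psi=-2\lambda T_c^{-1}V^{1/2}\alpha$. The next two lemmas are proved in Section~\ref{sec:aux}.

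\begin{lem}\label{lem:apriori}
For small $\lambda$ and $T\le T_c$, every minimizer satisfies $\norm\psi\le C$.
\end{lem}

\begin{lem}\label{lem:hess}
The function $\cE_\tau$ is $C^2$ near $f_\tau$. The kernel of its Hessian at $f_\tau$ is the tangent space of the orbit $\mathbb Gf_\tau$.
\end{lem}

\noindent
By \eqref{eq:F}, any $\psi$ defines a state $\Gamma$ through \eqref{eq:EL} with $\Delta=T_cF_\psi$. We decompose its pair wave function as $\alpha=\alpha_c+\beta$, where $\hat\alpha_c=\Delta/(2K_c)$. With $\eps=(p^2-\mu)/T_c$ we have
\[
\hat\beta=-\tfrac12n_\tau(\eps,F_\psi)\,,\qquad n_\tau(\eps,z)=\frac z{K_1(\eps)}-\frac z{K_\tau(\sqrt{\eps^2+|z|^2})}\,.
\]
For bounded $z,z'\in\C$, and uniformly in $\tau\in[0,1]$,
\begin{equation}\label{eq:n}
|n_\tau(\eps,z)|\le\frac C{1+|\eps|^3}\,,\qquad|n_\tau(\eps,z)-n_\tau(\eps,z')|\le\frac{C|z-z'|}{(|\eps|+|z|)(1+\eps^2)}\,.
\end{equation}
For $|\eps|\ge1$ this follows by expansion. For $|\eps|\le1$ it holds because the second term of $n_\tau$ is bounded by $1$ and its $z$--derivative by $2(\eps^2+|z|^2)^{-1/2}$. For a minimizer, the definition of $\psi$ turns into
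\begin{equation}\label{eq:fixed}
(1+B_\lambda)\psi=\lambda\cN(\psi)\,,\qquad\cN(\psi)(y)=\frac{V^{1/2}(y)}{(2\pi)^{3/2}}\int_{\R^3}\E^{\I p\cdot y}\,n_\tau(\eps,F_\psi(p))\,\frac{\ud p}{T_c}\,.
\end{equation}
Note that $\mathrm dp/T_c=\frac12\sqrt{\mu+T_c\eps}\ud\eps\ud\Omega$, where $\mathrm d\Omega$ is the surface measure of $\Sph^2$.

Finally, let
\[
\Psi_T(p,z)=\frac14\int_0^{|z|^2}\frac{\ud s}{K_T(\sqrt{(p^2-\mu)^2+s})}\,,
\]
and let $k_\Gamma(p)$ be the first integrand of $\cF$ minus its minimum over $\Gamma(p)$. The Gibbs variational principle for $2\times2$ matrices states that
\begin{equation}\label{eq:gibbs}
k_\Gamma(p)\ge\re\big(\overline z\hat\alpha(p)\big)-\Psi_T(p,z)\qquad\text{for all }z\in\C\,,
\end{equation}
with equality if \eqref{eq:EL} holds with $\Delta(p)=z$. We write $\cF_{\rm n}$ for the free energy of the normal state, so that $\cF(\Gamma)-\cF_{\rm n}=\int k_\Gamma+\lambda(\alpha,V\alpha)$.

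\begin{proof}[Proof of Lemma \ref{lem:weak}\,(i)]
For the state defined by $\psi$, equality in \eqref{eq:gibbs} gives
\begin{equation}\label{eq:energy}
\cF(\Gamma)-\cF_{\rm n}=\int_{\R^3}\Big[\frac{|\Delta|^2}{4K_c}-\Psi_T(p,\Delta)\Big]\ud p+(\alpha,\cL\alpha)-(\beta,K_c\beta)\,.
\end{equation}
Suppose that $\psi_j\to\psi$ in $L^2$. The integrand is bounded by $CT_c(1+|\eps|)^{-3}$. By \eqref{eq:Phi} and dominated convergence, the integral is $T_c^2\big(\pi\sqrt\mu\,\langle\Phi_\tau(|\mathsf R\psi|^2)\rangle+o(1)\big)$. Also $\norm{\hat\beta}_1\le CT_c$ by \eqref{eq:n}, so that $\lambda(\beta,V\beta)=o(T_c^2)$.

For an upper bound take $\psi_j=e_2^{-1}\Pi_\lambda\mathsf Sf_\tau$. Then $\cL\alpha_c=0$, and the last two terms in \eqref{eq:energy} add up to $\lambda(\beta,V\beta)$. Thus
\[
\min\cF-\cF_{\rm n}\le T_c^2\big(\pi\sqrt\mu\,\cE_\tau(f_\tau)+o(1)\big)\,.
\]

Now let $\psi_j$ belong to aligned minimizers. By Lemma~\ref{lem:apriori} and \eqref{eq:n}, both $\psi_j$ and $\cN(\psi_j)$ are bounded. By \eqref{eq:riesz} and \eqref{eq:fixed}, $(1-\Pi_\lambda)\psi_j\to0$. So every subsequence has a further subsequence converging to some $\psi\in\ran\Pi_0$, and $f=\mathsf R\psi$ lies in $\cH$. The gap equation reads $\cL\alpha=K_c\beta$. Since $\cL\ge0$,
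\[
(\alpha,\cL\alpha)\ge2\re(\beta,\cL\alpha)-(\beta,\cL\beta)=(\beta,K_c\beta)-\lambda(\beta,V\beta)\,.
\]
Comparing \eqref{eq:energy} with the upper bound, we find $\cE_\tau(f)\le\cE_\tau(f_\tau)$. Theorem~\ref{thm:sphere} and the alignment give $f=f_\tau$. Hence $\psi_j\to e_2^{-1}\mathsf Sf_\tau$, and \eqref{eq:F} yields the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:weak}\,(ii)]
Suppose that, along a subsequence, $\psi_j\ne\psi_j'$ both belong to aligned minimizers. Put
\[
\chi_j=\frac{\psi_j-\psi_j'}{\norm{\psi_j-\psi_j'}}\,,\qquad D_j=\frac{\cN(\psi_j)-\cN(\psi_j')}{\norm{\psi_j-\psi_j'}}\,.
\]
We may assume that $\chi_j\rightharpoonup\chi$. Then $F_{\chi_j}\to F_\chi$ locally uniformly. Let $g=\mathsf R\chi$.

By \eqref{eq:F} and \eqref{eq:n}, the difference quotient of $n$ that appears in $D_j$ is bounded by
\[
\frac{C}{(|\eps|+|\mathsf R\psi_j(x)|)(1+\eps^2)}\le\frac{C}{|\eps|^{1/2}(1+\eps^2)}\,|\mathsf R\psi_j(x)|^{-1/2}\,,\qquad x=p/|p|\,.
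\]
The zeros \eqref{eq:nodes} of $f_\tau$ are non--degenerate, so by (i) the functions $|\mathsf R\psi_j|^{-1}$ are bounded in $L^1(\Sph^2)$. The above bound is therefore uniformly integrable. Since $\frac12\int_\R n_\tau(\eps,z)\ud\eps=z\Phi_\tau'(|z|^2)$, Vitali's theorem gives $D_j\to\sqrt\mu\,\mathsf Sw$ in $L^2$. Here $w$ is the derivative of $f\mapsto f\Phi_\tau'(|f|^2)$ at $f_\tau$ in the direction $g$.

By \eqref{eq:fixed} we have $(1+B_\lambda)\chi_j=\lambda D_j$. Hence \eqref{eq:riesz} shows that $\chi_j\to\chi$ in norm and $\chi\in\ran\Pi_0$, so that $g\in\cH\setminus\{0\}$. It also shows that $\Pi_\lambda D_j=0$. Thus $e_2\mathsf Pw=\mathsf R\Pi_0\mathsf Sw=0$, which says that $g$ is in the kernel of the Hessian of $\cE_\tau$. On the other hand, by the alignment $\mathsf{PR}\chi_j$ is orthogonal, for the real inner product, to the tangent space of $\mathbb Gf_{\tau_j}$ at $f_{\tau_j}$. In the limit, $g$ is orthogonal to the tangent space at $f_\tau$. This contradicts Lemma~\ref{lem:hess}.
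\end{proof}

\subsection{Proofs of Auxiliary Lemmas}\label{sec:aux}
We now prove Lemmas~\ref{lem:rep}, \ref{lem:mono}, \ref{lem:ext}, \ref{lem:apriori} and \ref{lem:hess}, in this order.

\begin{proof}[Proof of Lemma \ref{lem:rep}]
Let $A=A_{\xi_\theta}$ and $Y=x\cdot Ax=\re(\E^{-\I\theta}f)$. A Gaussian integral in polar coordinates gives $\langle(w+\I Y)^{-3/2}\rangle=\det(w+\I A)^{-1/2}$ for $w>0$. The principal branch applies, since $\det(w+\I A)=w^3+\rho w-\I\det A$ has positive real part. Using $(v+\I Y)^{-1}=\frac12\int_v^\infty(w-v)^{-1/2}(w+\I Y)^{-3/2}\ud w$, we get
\[
\Big\langle\frac{Y^2}{v^2+Y^2}\Big\rangle=\frac v2\int_v^\infty\frac{1-h(\rho/w^2,d/w^3)}{w^{3/2}\sqrt{w-v}}\ud w\,.
\]
The $\theta$--average of $Y^2/(v^2+Y^2)$ is $1-v/\sqrt{v^2+|f|^2}$. We integrate over $v>\omega$ and substitute $t=1/w$. With the non--increasing function $k(s)=\frac13(2+s)\sqrt{(1-s)_+}$, the result is
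\begin{equation}\label{eq:sqrt}
\big\langle\sqrt{\omega^2+|f|^2}-\omega\big\rangle=\frac1\pi\int_0^\pi\int_0^\infty k(\omega t)\big[1-h(t^2\rho,t^3d)\big]\frac{\ud t}{t^2}\ud\theta\,.
\end{equation}

Let $\nu_\tau=2\pi\tau\sum_{n\ge0}\delta_{(2n+1)\pi\tau}$ for $\tau>0$, and let $\nu_0$ be Lebesgue measure on $(0,\infty)$. The partial fraction expansion of $\tanh$ reads $1/K_\tau(E)=\frac2\pi\int(\omega^2+E^2)^{-1}\ud\nu_\tau(\omega)$. The bounded function $\frac{15}8\int_0^1k(\omega t)\ud t$ equals $1/\omega$ for $\omega\ge1$. So \eqref{eq:Phi} gives, for some constant $c_\tau$,
\[
\Phi_\tau(s)=\frac{15}8c_\tau s+\int\Big[\frac{15}8\,s\int_0^1k(\omega t)\ud t-2\big(\sqrt{\omega^2+s}-\omega\big)\Big]\ud\nu_\tau(\omega)\,.
\]
Now insert \eqref{eq:sqrt} and $\frac{15}8\langle|f|^2\rangle=\frac1\pi\int_0^\pi\rho(\xi_\theta)\ud\theta$. This proves the formula with $W(t)=2\int k(\omega t)\ud\nu_\tau(\omega)$, which has the stated properties. Fubini's theorem applies because the square bracket in the definition of $H$ is $O(\min(t^4,1))$.
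\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mono}]
By dominated convergence, $H$ is $C^1$ on $(0,\infty)\times\R$. Put $q=\frac2{3\sqrt3}\delta$ and $D=1+t^2+\I qt^3$. After rescaling $t$ we have
\[
m(r,\delta)=\frac{r^{3/2}}{3\sqrt3}\int_0^\infty W(t/\sqrt r)\,t\,|D|^{-3/2}\sin\big(\tfrac32\arg D\big)\ud t\,.
\]
This vanishes at $\delta=0$ and is non--decreasing in $r$. For $\delta>0$,
\[
\partial_\delta m(r,\delta)=\frac{r^{3/2}}9\int_0^\infty W(t/\sqrt r)\,t^4\re D^{-5/2}\ud t\,.
\]
As $t$ grows, $\arg D$ increases from $0$ to $\pi/2$. So $\re D^{-5/2}$ is positive up to some $t_0$ and negative afterwards. Since $W$ is non--increasing and $W(0+)=\infty$, the last integral is strictly larger than $W(t_0/\sqrt r)J_4$, where
\[
J_n=\frac12\int_\R(\I t)^nD^{-5/2}\ud t\,.
\]
It remains to show that $J_4\ge0$ for $0<\delta\le1$.

Let $U(q)=\frac12\int_\R(1-D^{-1/2})t^{-2}\ud t$. This function is positive and smooth for $q>0$, and
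\[
U=\frac12\int_\R\big(1+\tfrac32\I qt\big)D^{-3/2}\ud t\,,\qquad U'=\frac14\int_\R\I t\,D^{-3/2}\ud t\,,\qquad U''=\frac34J_4\,,
\]
where the first formula is an integration by parts. Integrating the derivative of $(\I t)^nD^{-3/2}$ for $n=0,1,2$ gives
\[
3J_1+\tfrac92qJ_2=0\,,\qquad J_0+2J_2+\tfrac72qJ_3=0\,,\qquad2J_1+J_3+\tfrac52qJ_4=0\,.
\]
We write $D^{-3/2}=D\cdot D^{-5/2}$ and eliminate $J_0,J_1,J_3$. This yields
\[
U'=\tfrac34q\,(J_4-3J_2)\,,\qquad U=(1+\delta^2)(J_4-3J_2)-(1-\delta^2)J_4\,.
\]
In the variable $y=1-\delta^2$, these relations become the hypergeometric equation
\[
y(1-y)U_{yy}+(1-y)U_y+\tfrac1{36}U=0\,.
\]
Its solutions that are bounded at $y=0$ are multiples of one power series. Hence $U=\sum_nu_ny^n$ on $[0,1)$, with $u_0>0$ and $(n+1)^2u_{n+1}=(n^2-\frac1{36})u_n$. In particular $u_n<0$ for $n\ge1$, and
\[
U''=\frac{27}2\big[2(1-y)U_{yy}-U_y\big]=\frac{27}2\sum_{n\ge1}\frac{n\,(n-\frac{17}{18})}{n+1}\,|u_n|\,y^{n-1}>0\,.\qedhere
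\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ext}]
After a linear change of variables, $\rho=|\xi|^2$. An extreme point $d$ has maximum $1$ on the unit circle, say at $(1,0)$. Then $d=\xi_1^3+d_1\xi_1\xi_2^2+d_2\xi_2^3$. The second derivative at the maximum gives $d_1\le\frac32$, and $d(\xi_{\pi/3})+d(\xi_{-\pi/3})\ge-2$ gives $d_1\ge-3$. So $d_1=\frac32(1-s^2)$ with $0\le s\le\sqrt3$. For $u_\pm=\xi_1\pm s\xi_2$ we have $\kappa^2=1+s^2$ and
\[
d_{u_\pm}=\xi_1^3+d_1\xi_1\xi_2^2\pm\Theta(s)\xi_2^3\in\mathcal K_\rho\,.
\]
If $s>0$, then $d_{u_\pm}=1$ at the point $(1-s^2,\pm2s)/(1+s^2)$ of the circle. Since $d\le1$ there, $|d_2|\le\Theta(s)$. If $s=0$, then $d(\xi_\theta)=1+d_2\theta^3+O(\theta^4)$, so $d_2=0$. In both cases $d$ is a convex combination of $d_{u_+}$ and $d_{u_-}$, and hence equals one of them.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:apriori}]
Since $\Psi_T\le\Psi_0$, optimizing \eqref{eq:gibbs} over $z$ gives
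\[
k_\Gamma\ge\tfrac12|p^2-\mu|\big(1-\sqrt{1-4|\hat\alpha|^2}\big)\ge|p^2-\mu|\big(|\hat\alpha|^2+|\hat\alpha|^4\big)\,.
\]
From $\cF(\Gamma)\le\cF_{\rm n}$, $\cL\ge0$ and $|\hat\alpha|\le\frac12$ we conclude that
\begin{equation}\label{eq:quartic}
\int_{\R^3}|p^2-\mu|\,|\hat\alpha|^4\ud p\le\frac14\int_{\R^3}\big(K_c-|p^2-\mu|\big)\ud p\le CT_c^2\,.
\end{equation}

Let $N=T_c\norm\psi=2\lambda\norm{V^{1/2}\alpha}$. We may assume that $N\ge T_c$. Write the maximum of $|\Delta|$ on the Fermi sphere as $\vartheta N$. By \eqref{eq:F} we have $|\Delta(p)|\le\vartheta N+CN|p^2-\mu|$, and so
\[
\int_{p^2<2\mu}|\hat\alpha|\ud p\le\int_{p^2<2\mu}\min\Big(1,\frac{\vartheta N}{|p^2-\mu|}\Big)\ud p+CN\le C\vartheta N\log\Big(2+\frac1{\vartheta T_c}\Big)+CN\,.
\]
Again by \eqref{eq:F}, the part of $\alpha$ with $p^2\ge2\mu$ has $H^1$--norm at most $CN$. Since $V\in L^1\cap L^{3/2}$, the last display therefore also bounds $\norm{V^{1/2}\alpha}$, up to a constant. Using $\lambda\log(1/T_c)\le C$, we find $1\le C\vartheta\log(2+1/\vartheta)+C\lambda$. Hence $\vartheta\ge1/C$ for small $\lambda$.

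By the Lipschitz bound in \eqref{eq:F}, it follows that $|\Delta|\ge N/C$ on a ball of fixed radius centered on the Fermi sphere. On the part of this ball where $|p^2-\mu|\le N$, we have $K_T(E_\Delta)\le E_\Delta+2T\le CN$, and thus $|\hat\alpha|\ge1/C$. The left side of \eqref{eq:quartic} is then at least $\min(N,1)^2/C$. This proves $N\le CT_c$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:hess}]
The second derivatives of $z\mapsto\Phi_\tau(|z|^2)$ are $O(1+|\log|z||)$, and the zeros \eqref{eq:nodes} are non--degenerate. So $\cE_\tau$ is $C^2$ near $f_\tau$. Its Hessian is non--negative, vanishes on the tangent space of the orbit, and is invariant under $x_3\mapsto-x_3$. We treat even and odd variations separately.

The even variations form the complex span of $Z_0,Z_1,Z_2$. In it, the four--dimensional space $\{aZ_0+(b+\I b')Z_1+\I cZ_2:a,b,b',c\in\R\}$ is complementary to the tangent vectors that come from phases and from rotations about the third axis. On this space
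\[
\sigma=4a^2\,,\qquad\rho=(a^2+b^2)\xi_1^2+2bb'\xi_1\xi_2+(b'^2+c^2)\xi_2^2\,.
\]
These are local coordinates near $f_\tau$, because $abc\ne0$. In these coordinates $\cE_\tau=\tilde\cJ$, which is strongly convex. Hence the Hessian is positive definite on this space.

For the odd variations, let $(\rho,d)$ be the invariants of $f_\tau$. On the unit circle, the odd function $d/\rho^{3/2}$ attains its maximum $1$ exactly in the directions of the points $\xi^1,\xi^2$ from \eqref{eq:zonal}, and both maxima are non--degenerate. For nearby pairs of forms, the two local maximal values $\delta_1,\delta_2$ are therefore smooth functions. Their differentials are those of the values of $d/\rho^{3/2}$ at $\xi^1$ and $\xi^2$, and are linearly independent. By \eqref{eq:relax}, the pair $(\rho,d)$ minimizes the $C^1$ function $\cJ$ under the constraints $\delta_1,\delta_2\le1$. Thus
\[
\mathrm d\cJ=-\Lambda_1\,\mathrm d\delta_1-\Lambda_2\,\mathrm d\delta_2\,,\qquad\Lambda_1,\Lambda_2\ge0\,.
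\]
Both multipliers are positive. Suppose for instance that $\Lambda_2=0$, and let $u'$ be the linear form with $\kappa=1$ and $u'(\xi^1)=1$. Then the derivative of $\cJ$ in the direction $d_{u'}-d\neq0$ vanishes. Strict concavity gives $\cJ(\rho,d_{u'})<\cJ(\rho,d)$, which contradicts \eqref{eq:relax}.

An odd variation $g$ has the pencil $ew_\xi^{\mathsf T}+w_\xi e^{\mathsf T}$, where $e=(0,0,1)$ and $w_\xi\perp e$ is linear in $\xi$. The vectors $n_1,n_2$ in \eqref{eq:zonal} span $e^\perp$. Infinitesimal rotations about axes in $e^\perp$ add arbitrary, independent multiples of $n_j$ to $w_{\xi^j}$ for $j=1,2$. So we may assume that $w_{\xi^j}\perp n_j$. The pencil of $f_\tau+tg$ then has the eigenvalues $\frac2{\sqrt3}$ and $-\frac1{\sqrt3}\pm t|w_{\xi^j}|$ at $\xi^j$. Its invariants differ from $(\rho,d)$ by $O(t^2)$, and $\delta_j=1-\frac92t^2|w_{\xi^j}|^2+O(t^4)$. Therefore
\[
\cE_\tau(f_\tau+tg)-\cE_\tau(f_\tau)=\tfrac92t^2\big(\Lambda_1|w_{\xi^1}|^2+\Lambda_2|w_{\xi^2}|^2\big)+o(t^2)\,,
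\]
and the coefficient of $t^2$ is positive unless $g=0$.
\end{proof}

\end{document}
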